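\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Exact quasi-distribution amplitudes for pion and kaon and their light-front threshold via the nonlocal chiral-quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the quasi-distribution amplitude (QDA) of the pseudoscalar mesons in the nonlocal chiral-quark model (NLChQM), keeping the momentum-dependent quark mass in the propagators as well as in the vertex. For any multipole form factor, we obtain the leading-$N_c$ QDA in closed form, with no expansion in the quark masses, the meson mass $M$, or the inverse momentum $1/p_3$. The running mass produces complex quark poles, and we show that a meson which is well defined at rest then need not have a large-momentum limit. QDA exists for all $p_3$ if and only if $M^2$ does not exceed a light-front threshold $T$, given explicitly by the pole positions. For $M^2>T$, the equal-time correlator grows exponentially with distance above an explicit critical momentum, and generically the twist-two moments belong to no distribution amplitude (DA). The same threshold governs nonseparable vertices of Nakanishi type. We prove that the pion and kaon lie below it for the standard model parameters. Their QDAs approach the DAs as $1/p_3^2$ in the interior but only as $1/p_3$ at the end points, and for nonzero current-quark masses their fourth moments diverge at every finite $p_3$.
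\end{abstract}
\maketitle

\section{Introduction}
The leading-twist distribution amplitude (DA) carries the long-distance information on a meson in hard exclusive reactions~\cite{LB,ER}. It is defined on the light cone, whereas most nonperturbative methods work in Euclidean space. The quasi-distribution amplitude (QDA), an equal-time correlation in a meson of momentum $p_3$, is designed to connect the two as $p_3\to\infty$~\cite{Ji}. It is now a standard tool in lattice QCD~\cite{Zhang,Hua}, and it was related to the transverse-momentum distribution amplitude (TMDA) in Ref.~\cite{Rad}.

In Ref.~\cite{Nam}, Nam derived the pion and kaon QDAs in the nonlocal chiral-quark model (NLChQM) of the instanton vacuum~\cite{Diakonov,Petrov}, and observed numerically that they approach the DAs. There, TMDA was identified with the light-front wave function (LFWF) as a trial, the quark-mass difference was kept to first order, and the mass in the propagators was frozen to a constant. Closed forms in local quark models followed in Ref.~\cite{BRA}, where the relation of Ref.~\cite{Rad} was verified directly. QDAs have also been computed from algebraic Bethe--Salpeter amplitudes~\cite{Xu} and at leading order in the instanton packing fraction~\cite{KLZ}. Recent functional calculations retain the running mass numerically~\cite{ZHF,Cui,CFH}. They encounter a maximal momentum of a few GeV, at which quark poles obstruct their shifted integration contour.

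A running mass generally gives the propagator complex poles. For the chiral-limit pion, Prasza\l owicz and Rostworowski obtained DA as a sum over these poles, assuming a contour prescription which secures the support $0\le x\le1$~\cite{PR}. Euclidean treatments of nonlocal models are found in Refs.~\cite{ADT,Dumm}. Tiburzi, Detmold, and Miller obtained properly supported parton distributions for one conjugate pair of poles, under a stability condition on the real part of the squared mass~\cite{TDM}. Contour deformations for LFWFs were developed in Ref.~\cite{EFS}. These works give prescriptions or sufficient conditions. To our knowledge, it has not been determined when the large-momentum limit actually exists.

In the present work, we remove the three simplifications of Ref.~\cite{Nam} and settle this question. The exact QDA is Eq.~(\ref{eq:QDA}), and the necessary and sufficient condition for its existence at all momenta is Eq.~(\ref{eq:CRIT}). The underlying pinch of two complex poles is familiar from Lee--Wick theories~\cite{LW,Nakanishi,AP}, and complex poles are known to spoil the temperedness of Wightman functions~\cite{HK}. What we add is the consequence for a covariant meson amplitude at spacelike separation, including the sharp threshold for unequal flavors, the critical momentum, and the growing term itself.

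Section II solves the quark loop for one pair of poles. In Section III, we sum over the poles of NLChQM and establish the criterion. Section IV applies it to the pion and kaon and gives the rates of convergence. We summarize in Section V.

\section{Distribution amplitudes for a pair of complex poles}
We use Euclidean conventions, with $p^2=-M^2$ on the mass shell, and omit the gauge link as is usual in quark models. For a meson $\mathcal{M}\sim q\bar q'$,
\begin{equation}
\langle0|\bar q'(0)\gamma_\mu\gamma_5q(z)|\mathcal{M}(p)\rangle
=i\sqrt2F_\mathcal{M}\left[p_\mu A(\nu,z^2)+z_\mu B(\nu,z^2)\right],\qquad\nu=p\cdot z .
\end{equation}
The invariant $A$ is computed for real $p$ and continued analytically to the mass shell. DA, TMDA, and QDA are its Fourier transforms~\cite{Rad,Nam}:
\begin{align}
\label{eq:DEF}
A(\nu,0)&=\int dx\,e^{-ix\nu}\phi(x),\qquad
A(\nu,z_\perp^2)=\int dx\,d^2k_\perp\,e^{-ix\nu-ik_\perp\cdot z_\perp}\Psi(x,k_\perp^2),\nonumber\\
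A(p_3z,z^2)&=\int dy\,e^{-iyp_3z}Q(y,p_3).
\end{align}
In the last relation, $z$ is a real distance along the third axis and $p_3>0$. We say that DA or QDA \emph{exists} if the corresponding left side is a tempered distribution in real $\nu$ or $z$. We write $E=\sqrt{p_3^2+M^2}$ and $\bar x=1-x$.

The building block is the loop with two complex masses $w$ and $w'$, at $z\ne0$:
\begin{equation}
\label{eq:LOOP}
p_\mu J+z_\mu\tilde J=16\pi^2\int\frac{d^4k}{(2\pi)^4}\,e^{-ik\cdot z}\,
\frac{w'k_\mu+w(p-k)_\mu}{[k^2+a][(k-p)^2+b]},\qquad a=w^2,\quad b=w'^2 .
\end{equation}
Let $a,b\notin(-\infty,0]$. Square roots are principal, so $\alpha=\sqrt a$ and $\beta=\sqrt b$ have positive real parts. Throughout, we assume
\begin{equation}
\label{eq:REST}
0\le M<\re\alpha+\re\beta .
\end{equation}
This is the usual condition under which the loop for a meson at rest can be integrated over Euclidean momenta without meeting a pole. We also define
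\begin{equation}
L(x)=\bar xw+xw',\qquad\Delta(x)=\bar xa+xb-x\bar xM^2 .
\end{equation}

To continue Eq.~(\ref{eq:LOOP}), we use the rotated Schwinger representation $(k^2+a)^{-1}=\alpha^{-1}\int_0^\infty ds\,e^{-s(k^2/\alpha+\alpha)}$, and similarly for the other line with a parameter $t$. With $\sigma=s/\alpha+t/\beta$ and $x=t/(\beta\sigma)$, the Gaussian integration gives
\begin{equation}
\label{eq:SCHW}
J=\int_0^\infty\!\!\int_0^\infty\frac{ds\,dt}{\alpha\beta\sigma^2}\,L(x)\,e^{-ix\nu-z^2/(4\sigma)-\sigma\Delta(x)},\qquad
\sigma\Delta=s\alpha+t\beta-\frac{M^2st}{s\beta+t\alpha},
\end{equation}
where $M^2$ stands for $-p^2$. Here $x$ is bounded and $|\arg\sigma|$ stays below a constant smaller than $\pi/2$. The Cauchy--Schwarz inequality $(s\,\re\alpha+t\,\re\beta)(t\,\re\alpha+s\,\re\beta)\ge st(\re\alpha+\re\beta)^2$ implies
\begin{equation}
\re(\sigma\Delta)\ge(s\,\re\alpha+t\,\re\beta)\left[1-\frac{|M^2|}{(\re\alpha+\re\beta)^2}\right].
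\end{equation}
Thus Eq.~(\ref{eq:SCHW}) is entire in $\nu$ and analytic for $|M^2|<(\re\alpha+\re\beta)^2$. It fixes the on-shell amplitude in every frame, with no further prescription. Integrating over the common scale of $s$ and $t$, we find
\begin{equation}
\label{eq:ARC}
J(\nu,z^2)=2\int_Cdx\,L(x)\,e^{-ix\nu}K_0\!\left(|z|\sqrt{\Delta(x)}\right),\qquad
C:\ x=\frac{u\alpha}{u\alpha+\bar u\beta},\quad0\le u\le1 .
\end{equation}
The path $C$ is a circular arc from $0$ to $1$. On it $\Delta\notin(-\infty,0]$, because $\sigma\Delta$ and $1/\sigma$ both have positive real parts.

We next ask when $C$ can be moved onto the interval $[0,1]$. For real $a$ and $b$, the two paths coincide. Otherwise $\im\Delta=\bar x\,\im a+x\,\im b$ can vanish inside the interval only if $\im a\,\im b<0$. We call such a pair \emph{crossed}. Its $\Delta$ is real at a single point $x_0$:
\begin{equation}
g=|\im a|+|\im b|,\qquad x_0=\frac{|\im a|}{g},\qquad\Delta(x_0)=x_0\bar x_0\,(T_{ab}-M^2),
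\end{equation}
where
\begin{equation}
\label{eq:TAB}
T_{ab}=\left(|\im a|+|\im b|\right)\left(\frac{\re a}{|\im a|}+\frac{\re b}{|\im b|}\right).
\end{equation}
For pairs that are not crossed, we put $T_{ab}=\infty$. If $M^2<T_{ab}$, then $\Delta$ avoids $(-\infty,0]$ on both paths. By the argument principle it has no zero between them, and $C$ may be replaced by $[0,1]$. If $M^2>T_{ab}$, then $\Delta$ crosses the negative axis exactly once on $[0,1]$, so exactly one simple nonreal zero lies between the paths.

Now we turn to QDA, and set $\kappa=yp_3$. For small $p_3$, we have $p_3|\im x|<\re\sqrt\Delta$ on $C$, and the Fourier transform can be taken inside Eq.~(\ref{eq:ARC}):
\begin{equation}
\label{eq:FT}
J(p_3z,z^2)=\int_{-\infty}^\infty d\kappa\,e^{-i\kappa z}j(\kappa),\qquad
j(\kappa)=\int_C\frac{L(x)\,dx}{\sqrt{R(x)}},\qquad R=(\kappa-xp_3)^2+\Delta .
\end{equation}
Let us introduce
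\begin{equation}
\label{eq:OMEGA}
\omega=\sqrt{\kappa^2+a},\qquad\omega'=\sqrt{(p_3-\kappa)^2+b},\qquad\Omega=\omega+\omega',\qquad
X=\frac{2\kappa p_3+M^2+a-b}{2E^2}.
\end{equation}
Then $R=\bar x\omega^2+x\omega'^2-x\bar xE^2$ and $\partial_xR=2E^2(x-X)$. A primitive of $E/\sqrt R$ is $\ln[\sqrt R+E(x-X)]$, and the ratio of the end values of its argument is $(\omega'+E\bar X)/(\omega-EX)=(\Omega+E)/(\Omega-E)$. Writing $L(x)=L(X)+(w'-w)(x-X)$, we obtain
\begin{equation}
\label{eq:J}
j(\kappa)=\frac{L(X)}{E}\,\ell(\kappa)+\frac{(w'-w)(\omega'-\omega)}{E^2},\qquad
\ell=\ln\frac{\Omega+E}{\Omega-E}.
\end{equation}
The branch of $\ell$ is the one that is continuous in $\kappa$ and vanishes as $\kappa\to\pm\infty$.

At large $|\kappa|$ this evaluation holds for any $p_3$, since $R\simeq\kappa^2$ on $C$. It shows that $j=\mathcal{O}(|\kappa|^{-1})$ and $\partial_\kappa j=\mathcal{O}(\kappa^{-2})$, locally uniformly in complex $p_3$. After an integration by parts, the tails of the Fourier integral are therefore analytic in $p_3$ and bounded for $|z|\ge1$. Moreover $\re\Omega>0$, and $J(p_3z,z^2)$ is entire in $p_3$. Hence the Fourier representation with Eq.~(\ref{eq:J}) remains valid as $p_3$ increases, until $\Omega=E$ acquires a real solution $\kappa$.

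Since $\im\omega$ and $\im\omega'$ have the signs of $\im a$ and $\im b$, such a solution requires a real or a crossed pair. A real pair has $\Omega\ge\sqrt{p_3^2+(\alpha+\beta)^2}>E$. For a crossed pair, the imaginary parts of $\omega^2$ and $\omega'^2$ force
\begin{equation}
\label{eq:PINCH}
\omega=x_0E\pm\frac{ig}{2E},\qquad\omega'=\bar x_0E\mp\frac{ig}{2E}.
\end{equation}
The real part of $\omega^2-\omega'^2$ then gives $\kappa=x_0p_3+h/(2p_3)$, with $h=(2x_0-1)M^2+\re(b-a)$. The one remaining condition, the real part of $\omega^2=\kappa^2+a$, becomes
\begin{equation}
\label{eq:PC}
\frac{g^2}{p_3^2+M^2}+\frac{h^2}{p_3^2}=4x_0\bar x_0\,(M^2-T_{ab}).
\end{equation}
These steps are reversible, so Eq.~(\ref{eq:PC}) is necessary and sufficient for a real solution.

For $M^2\le T_{ab}$, Eq.~(\ref{eq:PC}) has no root, and we put $p_{ab}=\infty$. For $M^2>T_{ab}$, it has exactly one root $p_3=p_{ab}>0$. Indeed, its left side decreases strictly to zero, and it exceeds the right side as $p_3\to0$. The last statement is evident unless $h=0$ and $M>0$. If it failed in that case, Eq.~(\ref{eq:PINCH}) at $E=M$ would give $\omega^2-a=\omega'^2-b\ge0$. This would imply $M=\re\Omega\ge\re\alpha+\re\beta$, contrary to Eq.~(\ref{eq:REST}).

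Let us follow $J$ through $p_{ab}$. The real zero of $\Omega-E$ is simple, since $\partial_\kappa\Omega=0$ would give $\kappa E=p_3\omega$ with a nonreal $\omega$. It therefore moves analytically with $p_3$. The equation $\Omega=E$ implies $\kappa^2+a=E^2X^2$, whose solutions are
\begin{equation}
\label{eq:KSTAR}
\kappa_*=p_3x_*+\frac{\Delta'(x_*)}{2\rho}
=\frac{\rho\,x_*}{2}+\frac{\Delta'(x_*)-M^2x_*}{2\rho},\qquad\Delta(x_*)=0,\quad\rho=E+p_3 .
\end{equation}
We take the root $x_*$ for which $\kappa_*$ is our zero at $p_{ab}$. The function $\im\kappa_*$ is a real combination of $\rho$ and $1/\rho$. It is not identically zero, since real $x_*$ and real $\Delta'(x_*)$ would mean $\im a=\im b$. Hence it vanishes only at $p_{ab}$, and changes sign there.

On a large finite interval of $\kappa$, we integrate the logarithmic term of Eq.~(\ref{eq:J}) by parts, using
\begin{equation}
G(\kappa)=e^{-i\kappa z}\left[\frac{iL(X)}{z}+\frac{(w'-w)\,p_3}{E^2z^2}\right],\qquad\partial_\kappa G=e^{-i\kappa z}L(X).
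\end{equation}
The only term affected at $p_{ab}$ is $E^{-1}\int d\kappa\,G\,\partial_\kappa\Omega/(\Omega-E)$. A simple pole crosses its path, so its continuation equals the real-axis integral plus a residue. Both are analytic for all $p_3>p_{ab}$, and all the real-axis and boundary terms are bounded for $|z|\ge1$. We arrive at
\begin{equation}
\label{eq:GROW}
J(p_3z,z^2)=\pm\frac{2\pi i}{E}\,e^{-i\kappa_*z}\left[\frac{iL(X(\kappa_*))}{z}+\frac{(w'-w)\,p_3}{E^2z^2}\right]+\mathcal{O}(1),
\qquad p_3>p_{ab},\quad|z|\ge1 .
\end{equation}
The sign is fixed by the direction of the crossing. Since $w\ne w'$ for a crossed pair and $\kappa_*$ is not real, this term grows exponentially in one direction of $z$.

\section{Pion and kaon quasi-distribution amplitudes from NLChQM}
In NLChQM, one form factor governs both the quark mass and the quark--meson vertex~\cite{Diakonov,Petrov,PR}. We take
\begin{equation}
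M_q(k^2)=m_q+\mu_qF^2(k^2),\qquad F(k^2)=\left(\frac{\Lambda^2}{\Lambda^2+k^2}\right)^n,\qquad m_q\ge0,\quad\mu_q>0,\quad n=1,2,\dots
\end{equation}
The choice $n=1$ is that of Ref.~\cite{Nam}. With $l=p-k$, the vertex is $i\gamma_5\sqrt{\mu_q\mu_{q'}}F(k^2)F(l^2)/F_\mathcal{M}$ times a flavor matrix. The leading-$N_c$ loop reads
\begin{equation}
\label{eq:MODEL}
p_\mu A+z_\mu B=16\pi^2\mathcal{N}\int\frac{d^4k}{(2\pi)^4}\,e^{-ik\cdot z}
\left[k_\mu V_q(k^2)W_{q'}(l^2)+l_\mu W_q(k^2)V_{q'}(l^2)\right],
\end{equation}
where
\begin{equation}
\mathcal{N}=\frac{N_c\sqrt{\mu_q\mu_{q'}}}{4\pi^2F^2_\mathcal{M}},\qquad
V_q(k^2)=\frac{F(k^2)}{k^2+M_q^2(k^2)},\qquad W_q(k^2)=M_q(k^2)V_q(k^2).
\end{equation}
As in Ref.~\cite{Nam}, the meson mass is an input. One parameter is normally adjusted to give $A(0,0)=1$, but nothing below depends on this.

The poles are the $4n+1$ roots $w_i$ of $w=M_q(-w^2)$, i.e.
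\begin{equation}
\label{eq:ROOTS}
(w-m_q)\left(1-w^2/\Lambda^2\right)^{2n}=\mu_q .
\end{equation}
No root lies on the imaginary axis, and $w$ and $-w$ cannot both be roots. The derivative of the left side has only real zeros, so the nonreal roots are simple. We leave out the isolated values of $\mu_q$ at which real roots merge. The $w_i^2$ are then distinct and lie off $(-\infty,0]$. Adapting the pole expansion of Ref.~\cite{PR} to $m_q\neq0$, we write
\begin{equation}
\label{eq:PF}
\frac{F(-w^2)}{w-M_q(-w^2)}=\sum_i\frac{c_i}{w-w_i},\qquad
c_i=\frac{\Lambda^2\,(1-w_i^2/\Lambda^2)^{1-n}}{\Lambda^2-w_i^2-4nw_i(w_i-m_q)} .
\end{equation}
The odd and even parts in $w$ give $V_q=\sum_ic_i/(k^2+w_i^2)$ and $W_q=\sum_ic_iw_i/(k^2+w_i^2)$. The expansion at large $w$ gives the sum rules
\begin{equation}
\label{eq:SUM}
\sum_ic_i=\sum_ic_iw_i=0;\qquad
\sum_ic_iw_i^2=-\Lambda^2,\quad\sum_ic_iw_i^3=-\Lambda^2M_q(\infty)\quad\text{for }n=1 .
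\end{equation}
The frozen-mass approximation of Ref.~\cite{Nam} has a decomposition of the same form. Its poles are the constant mass $M_q$ and $\pm\Lambda$, and its residues also obey Eq.~(\ref{eq:SUM}).

Denoting the poles and residues for $q'$ by $w'_j$ and $c'_j$, we have $A=\mathcal{N}\sum_{ij}c_ic'_jJ_{ij}$. The subscript $ij$ means that a quantity of Section II is taken at $(w,w')=(w_i,w_j')$. We define
\begin{equation}
M_*=\min_i|\re w_i|+\min_j|\re w'_j|,\qquad T=\min_{ij}T_{ij},\qquad p_c=\min_{ij}p_{ij},
\end{equation}
and assume the rest-frame condition $M<M_*$. The nonlogarithmic term of Eq.~(\ref{eq:J}) drops out of the sum by Eq.~(\ref{eq:SUM}). For $0<p_3<p_c$, the exact QDA is therefore
\begin{equation}
\label{eq:QDA}
Q(y,p_3)=\frac{\mathcal{N}p_3}{E}\sum_{i,j}c_ic'_j\left(\bar X_{ij}w_i+X_{ij}w'_j\right)
\ln\frac{\sqrt{y^2p_3^2+w_i^2}+\sqrt{\bar y^2p_3^2+w_j'^2}+E}{\sqrt{y^2p_3^2+w_i^2}+\sqrt{\bar y^2p_3^2+w_j'^2}-E},
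\end{equation}
where $X_{ij}=(2yp_3^2+M^2+w_i^2-w_j'^2)/(2E^2)$. Each logarithm is continuous in $y$ and vanishes at $y\to\pm\infty$.

For $p_3>p_c$, we must check that the terms of Eq.~(\ref{eq:GROW}) do not cancel in the sum. Two functions of the form in Eq.~(\ref{eq:KSTAR}) agree at two values of $\rho>0$ only if they have the same $x_*$ and $\Delta'(x_*)$. All the $\Delta_{ij}$ have the quadratic coefficient $M^2$, so the two polynomials, and hence the two pairs, would be identical. Apart from finitely many values of $p_3$, we thus have
\begin{equation}
\label{eq:EXP}
z^2A(p_3z,z^2)=\sum_{p_{ij}<p_3}(d_{ij}z+e_{ij})\,e^{-i\kappa_{*,ij}z}+\mathcal{O}(z^2),\qquad|z|\ge1,
\end{equation}
with distinct nonreal exponents and $e_{ij}\ne0$. A suitable differential operator with constant coefficients reduces the sum to a single exponential $e^{-i\kappa_*z}$, which is not tempered. Such operators preserve temperedness, so $A(p_3z,z^2)$ is not tempered either.

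We have established the main result. \emph{For $M<M_*$, QDA is given by Eq.~(\ref{eq:QDA}) below $p_c$, and it fails to exist for every $p_3>p_c$, with at most finitely many exceptions. In particular,}
\begin{equation}
\label{eq:CRIT}
\text{QDA exists for all }p_3>0\quad\Longleftrightarrow\quad M^2\le T .
\end{equation}

The same threshold appears on the light cone. As $z\to0$, we have $2K_0(|z|\sqrt\Delta)=-\ln\Delta-\ln z^2+\text{const}+o(1)$. The terms without $\Delta$ give path-independent integrals, which cancel by Eq.~(\ref{eq:SUM}). Hence
\begin{equation}
\label{eq:IOFFE}
A(\nu,0)=-\mathcal{N}\sum_{ij}c_ic'_j\int_{C_{ij}}dx\,e^{-ix\nu}L_{ij}(x)\ln\Delta_{ij}(x).
\end{equation}
This function is entire, so all twist-two moments are finite. For $M^2<T$, every arc in Eqs.~(\ref{eq:ARC}) and (\ref{eq:IOFFE}) can be flattened, and Eq.~(\ref{eq:DEF}) yields
\begin{equation}
\label{eq:TMDA}
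\Psi(x,k_\perp^2)=\frac{\mathcal{N}}{\pi}\sum_{ij}\frac{c_ic'_jL_{ij}(x)}{k_\perp^2+\Delta_{ij}(x)},\qquad
\phi(x)=-\mathcal{N}\sum_{ij}c_ic'_jL_{ij}(x)\ln\Delta_{ij}(x),
\end{equation}
both supported on $[0,1]$. The formula for $\phi$ extends to $M^2=T$ by continuity, as the logarithm is integrable. In the chiral limit, Eq.~(\ref{eq:TMDA}) is the result of Ref.~\cite{PR}, whose prescription is thereby derived. For frozen masses, $W_q=M_qV_q$ with $V_q=\Lambda^2/[(k^2+\Lambda^2)(k^2+M_q^2)]$. The four resulting fractions in $\Psi$, combined in pairs, are the LFWF of Ref.~\cite{Nam}. The trial identification made there is thus exact.

For $M^2>T$, we integrate Eq.~(\ref{eq:IOFFE}) by parts and then flatten the arcs. Each pair with $T_{ij}<M^2$ leaves a residue at the enclosed nonreal zero $x_{ij}$ of $\Delta_{ij}$:
\begin{equation}
\label{eq:LCGROW}
A(\nu,0)=2\pi i\,\mathcal{N}\sum_{T_{ij}<M^2}\pm\,c_ic'_j\,e^{-ix_{ij}\nu}\left[\frac{iL_{ij}(x_{ij})}{\nu}+\frac{w'_j-w_i}{\nu^2}\right]+\mathcal{O}(1),\qquad|\nu|\ge1 .
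\end{equation}
The difference of two distinct $\Delta_{ij}$ is at most linear in $x$ and is independent of $M$. A common zero must annihilate this difference, and it then fixes $M^2=a/x+b/\bar x$. Except for finitely many values of $M$, the exponents are therefore distinct. By the argument following Eq.~(\ref{eq:EXP}), \emph{no DA exists, although all the twist-two moments do.}

Finally, the threshold does not rely on the separable vertex. Let us multiply the integrand of Eq.~(\ref{eq:MODEL}) by a Nakanishi function
\begin{equation}
H(k)=\int\frac{d\varrho(\zeta,\gamma)}{D_3^N},\qquad D_3=(k-\zeta p)^2+\gamma,\qquad N=1,2,\dots
\end{equation}
Here $\varrho$ is a finite measure with compact support in $0\le\zeta\le1$, $\gamma>M^2$, and we require $\gamma\ne\Delta_{ij}(\zeta)$ on this support. The continuation in $p$ is made at fixed $(\zeta,\gamma)$. The denominators $D_1$ and $D_2$ of Eq.~(\ref{eq:LOOP}) obey $D_3-\bar\zeta D_1-\zeta D_2=\gamma-\Delta(\zeta)$, so that
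\begin{equation}
\frac1{D_1D_2D_3}=\frac1{\gamma-\Delta(\zeta)}\left[\frac1{D_1D_2}-\frac{\zeta}{D_1D_3}-\frac{\bar\zeta}{D_2D_3}\right].
\end{equation}
Higher $N$ follows by differentiation in $\gamma$.

The last two terms are loops of the type treated in Section II, with linear numerators and external momenta $\zeta p$ and $\bar\zeta p$. They satisfy Eq.~(\ref{eq:REST}) and contain one real mass, so they are never crossed. Their Fourier transforms exist at all $p_3$. These transforms and their $\gamma$-derivatives are continuous in $(\zeta,\gamma)$ and have uniform tail bounds, so they can be integrated with $\varrho$. The first term multiplies $J_{ij}$ by the on-shell vertex $H_{ij}=\int d\varrho\,[\gamma-\Delta_{ij}(\zeta)]^{-N}$.

Hence $p_c$ and Eq.~(\ref{eq:CRIT}) are unchanged whenever $H_{ij}\ne0$ for the crossed pairs. The proof of Eq.~(\ref{eq:CRIT}) did not use the sum rules. It therefore also covers a vertex $i\gamma_5H$ between propagators that are finite sums of simple poles with distinct $w_i^2$, a parametrization used in Dyson--Schwinger studies~\cite{Chang}.

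\section{Analytical results and discussions}
We first locate the mesons relative to the threshold. When $\re a,\re b\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:CS}
T_{ab}\ge\left(\sqrt{\re a}+\sqrt{\re b}\right)^2 .
\end{equation}
Since also $\re\sqrt a\ge\sqrt{\re a}$, both $M<M_*$ and $M^2<T$ hold if every pole has $\re w^2>M^2/4$. A conjugate pair $b=a^*$ has $x_0=1/2$ and $h=0$, so that
\begin{equation}
\label{eq:CONJ}
T_{aa^*}=4\,\re a,\qquad p_{aa^*}^2+M^2=\frac{4(\im a)^2}{M^2-4\,\re a}\quad\text{for }M^2>4\,\re a .
\end{equation}
For equal flavors, Eq.~(\ref{eq:CRIT}) therefore says that $M^2\le4\,\re w_i^2$ for every nonreal pole. Apart from the case of equality, the stability condition of Ref.~\cite{TDM} is thus also necessary.

Let $n=1$, and use units $\Lambda=1$ with $m\equiv m_q<1$ and $\mu\equiv\mu_q$. For a nonreal root, put $v=\re w$ and $u=\re w^2$. The imaginary and real parts of $(1-w^2)^2=\mu/(w-m)$ give
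\begin{equation}
\mu=4v(1-u)\left[v^2+(v-m)^2-u\right],\qquad(1-u)^2-4v(2v-m)(1-u)+4v^2(1-v^2)=0 .
\end{equation}
Suppose that $u\le1/16$. The first equation, whose bracket is $|w-m|^2$, gives $v>0$. The discriminant of the second gives $v^2+(2v-m)^2\ge1$. This excludes $2v<m$, for which the left side is at most $(m-v)^2<1$, and it then implies $5v^2\ge1$. Also $v^2+(v-m)^2\ge\frac38[v^2+(2v-m)^2]\ge\frac38$, because $2v^2-6vd+5d^2\ge0$ for $d=v-m$. Consequently,
\begin{equation}
\mu\ge\frac4{\sqrt5}\cdot\frac{15}{16}\cdot\frac5{16}>\frac12 .
\end{equation}
So for $\mu\le1/2$, all nonreal poles have $\re w^2>1/16$. A real root satisfies $w>1$ or $w\ge m+\mu$. Restoring the units, we find that $M<M_*$ and $M^2<T$ whenever both flavors obey
\begin{equation}
\label{eq:SAFE}
m_q<\Lambda,\qquad\mu_q\le\Lambda/2,\qquad M\le\Lambda/2,\qquad M<2(m_q+\mu_q).
\end{equation}
Reference~\cite{Nam} uses $m_{u,d}=5$ MeV, $m_s=135$ MeV, a constituent mass $M_0=350$ MeV, and $M\le495$ MeV. These values satisfy Eq.~(\ref{eq:SAFE}) for every $\Lambda\ge1$ GeV, with either $\mu_q=M_0$ or $\mu_q=M_0+m_q$. Thus Eq.~(\ref{eq:QDA}) holds for the pion and kaon at all momenta.

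The threshold is nevertheless at an ordinary hadronic scale. For $m_q=0$, $\mu_q=350$ MeV, and $\Lambda=1.02$ GeV, substitution in Eq.~(\ref{eq:ROOTS}) confirms the roots $w/\Lambda\simeq0.447\pm0.175i$, $-1.07\pm0.26i$, and $1.24$. They give $\sqrt T\simeq0.84$ GeV and $M_*\simeq0.91$ GeV. A pseudoscalar state between these masses is regular at rest but has no large-momentum limit.

Even the massless pion can lie above the threshold. In the chiral limit, for any $n$ and with $\Lambda=1$, the poles $a=w^2$ satisfy $a(1-a)^{4n}=\mu^2$. For small $\mu$, all of them have $\re a>0$. A pole reaches $a=it$, $t>0$, when $4n\arctan t=\pi/2$ modulo $2\pi$, at $\mu^2=t(1+t^2)^{2n}$. There $\re(d\ln\mu^2/da)=-4n/(1+t^2)<0$, so every crossing is toward the left. Hence the chiral pion has a QDA at all momenta exactly when
\begin{equation}
\label{eq:CHIRAL}
\frac{\mu^2}{\Lambda^2}\le\frac{\tan(\pi/8n)}{\cos^{4n}(\pi/8n)} .
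\end{equation}
For $n=1$, the bound is $40\sqrt2-56$, or $\mu/\Lambda\lesssim0.754$.

Equation~(\ref{eq:CHIRAL}) is also the exact condition for the chiral-pion DA. Suppose that it is violated, and take the pole $a$ of largest argument, with $b=a^*$. The zero $a/(a-b)$ depends only on $b/a$, so another pair in Eq.~(\ref{eq:LCGROW}) with the same zero would have to lie on the same two rays. On these rays $|a(1-a)^{4n}|$ is strictly increasing, and each carries only one pole. The growing term therefore cannot cancel.

It is useful to compare with the straight shifted energy contour of Refs.~\cite{ZHF,Cui}. Such a contour separates the poles only if $\re\Omega>E$. For $0<y<1$ and large $p_3$, we have $\re\Omega-E\simeq(\re a/y+\re b/\bar y-M^2)/(2p_3)$. Its use at all momenta thus requires $M^2$ not to exceed the right side of Eq.~(\ref{eq:CS}). For unequal flavors, this is generally more restrictive than $M^2\le T$, so the straight contour can fail while QDA still exists. In contrast, no choice of contour removes the obstruction at $p_c$. We have not determined which case applies to the numerical inputs of those works.

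We now determine how fast QDA converges when $M^2<T$. Every monomial in $L_{ij}$ or $L_{ij}\Delta_{ij}$ is at most linear in one of $w_i$ and $w'_j$, so its sum with $c_ic'_j$ vanishes. Hence
\begin{equation}
\Psi(x,k_\perp^2)=\frac{\mathcal{N}}{\pi k_\perp^4}\sum_{ij}\frac{c_ic'_jL_{ij}\Delta_{ij}^2}{k_\perp^2+\Delta_{ij}} .
\end{equation}
Together with Eq.~(\ref{eq:TMDA}), this bounds $\Psi$ and each of its $x$-derivatives on $[0,1]$ by a constant times $(\Lambda^2+k_\perp^2)^{-3}$. The sum rules also give $\Psi=0$ at $x=0$ and $1$, so its extension by zero is Lipschitz in $x$ with the same bound. Equation~(\ref{eq:DEF}) gives the relation of Ref.~\cite{Rad} in the form
\begin{equation}
\label{eq:RAD}
Q(y,p_3)=\int d^2k_\perp\,\Psi\!\left(y-k_2/p_3,\,k_\perp^2\right).
\end{equation}
It follows that $\sup_y|Q-\phi|=\mathcal{O}(1/p_3)$.

For fixed $0<y<1$, we expand Eq.~(\ref{eq:RAD}) to second order in $k_2/p_3$. The linear term is odd, the cubic remainder is integrable, and the region where the first argument leaves $[0,1]$ contributes $\mathcal{O}(p_3^{-4})$. The result is
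\begin{equation}
Q(y,p_3)=\phi(y)+\frac{\mathcal{N}}{4p_3^2}\,\frac{d^2}{dy^2}\sum_{ij}c_ic'_jL_{ij}(y)\Delta_{ij}(y)\ln\Delta_{ij}(y)+\mathcal{O}(p_3^{-3}).
\end{equation}
At $y=0$, only $k_2<0$ contributes, and the linear term survives. For $n=1$, Eq.~(\ref{eq:SUM}) gives $\partial_x\Psi(0^+,k_\perp^2)=-(\mathcal{N}\Lambda^2/\pi)\,dW_q/dk_\perp^2$, and therefore
\begin{equation}
Q(0,p_3)=\frac{\mathcal{N}\Lambda^2}{\pi p_3}\int_0^\infty dk\,W_q(k^2)+\mathcal{O}(p_3^{-2}).
\end{equation}
The same holds at $y=1$ with $q\to q'$. Since $W_q>0$ and $\phi(0)=0$, the uniform rate $1/p_3$ is optimal for $n=1$. This explains the slow end-point convergence seen in Ref.~\cite{Nam}.

Lastly, we consider the moments in $\xi=2y-1$. For $n=1$, the sum rules give $\sum_{ij}c_ic'_jL_{ij}\Delta_{ij}^2=2x\bar x\Lambda^4[\bar xM_q(\infty)+xM_{q'}(\infty)]$. Expanding $R^{-1/2}$ in Eq.~(\ref{eq:FT}) in powers of $\Delta$ at large $|y|$, we obtain
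\begin{equation}
Q(y,p_3)=\frac{\mathcal{N}\Lambda^4\left[M_q(\infty)+M_{q'}(\infty)\right]}{16\,p_3^4\,|y|^5}+\mathcal{O}(y^{-6}).
\end{equation}
Thus $\langle\xi^4\rangle^\mathrm{QDA}$ diverges logarithmically at every finite $p_3$ when a current-quark mass is nonzero. In the frozen-mass approximation, $M_q(\infty)$ is the constituent mass, and the divergence persists in the chiral limit. Finite fourth QDA moments, such as those tabulated in Ref.~\cite{Nam}, can only refer to a restricted range of $y$.

\section{Summary and conclusion}
We have solved the leading-$N_c$ quark loop for the pseudoscalar QDA in NLChQM with running masses, starting from its Euclidean definition. The results are as follows:
\begin{itemize}
\item QDA is the finite sum of logarithms in Eq.~(\ref{eq:QDA}), exact in the quark and meson masses for every multipole form factor.
\item For a meson satisfying the rest-frame condition, QDA exists at all momenta if and only if $M^2\le T$, where $T$ is the minimum of Eq.~(\ref{eq:TAB}) over crossed pairs of poles. The criterion extends to the Nakanishi vertices of Section III.
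\item For $M^2>T$, the equal-time correlator grows exponentially above the momentum fixed by Eq.~(\ref{eq:PC}), and no DA exists. These statements allow at most finitely many exceptional momenta and masses, respectively. For the chiral pion, the exact boundary is Eq.~(\ref{eq:CHIRAL}).
\item With the standard parameters, the pion and kaon lie below the threshold. Their QDAs converge uniformly at the optimal rate $1/p_3$, and as $1/p_3^2$ in the interior, while their fourth moments diverge.
\end{itemize}

These are statements about the quark loop, and they do not imply a breakdown of the large-momentum method in QCD. Rather, Eq.~(\ref{eq:CRIT}) is a test that a complex-pole model must pass before it is given a partonic interpretation. As in Ref.~\cite{Nam}, we have not included the nonlocal terms that restore axial-current conservation~\cite{NamKim}, nor perturbative matching. Those terms, and nonrational form factors such as the exact instanton zero-mode profile, remain to be treated.

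\end{document}
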